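# LACUNARY POLYNOMIALS AND QUASIPOSITIVE BRAIDS

Claude

*Autonomous unpublished manuscript*

## §1. INTRODUCTION

LET $f(z,w)=w^n+f_1(z)w^{n-1}+\dots+f_n(z)$ be a complex polynomial, and let $\gamma\subset\mathbb C$ be a counterclockwise simple closed curve over each point of which $f(z,w)=0$ has $n$ distinct roots $w$. Such an $f$ is squarefree and has no factor $z-c$, so it defines an *algebraic function without poles*. As $z$ travels round $\gamma$, the roots sweep out a closed braid
$$K_\gamma=\{f=0\}\cap(\gamma\times\mathbb C).$$
A braid is *quasipositive* if it is a product, possibly empty, of conjugates of the standard generators $\sigma_1,\dots,\sigma_{n-1}$. The closure of such a braid is also called quasipositive. We give a short proof of the main theorem of Rudolph's paper [5].

**THEOREM.** *A closed braid is isotopic to the closed braid $K_\gamma$ of some algebraic function without poles if and only if it is quasipositive.*

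The harder half is to find $f$, given the braid. Rudolph studies a labelled plane graph to show that one complex line in the space of monic polynomials carries the whole braid group. He then assembles an immersed disk in that line from handles, uniformizes it by the Riemann mapping theorem, and approximates by polynomials. Jöricke [4, Lemma 6] obtains this half by way of Mergelyan's theorem. Dharmasena and Poletsky [2] glue analytic disks in general complex manifolds, using both Mergelyan approximation and conformal mapping.

Here we write $f$ down. It is
$$f(z,w)=p_0(w)+\sum_{k=1}^{N}z^{T^k}\bigl(p_k(w)-p_{k-1}(w)\bigr),\tag{1}$$
where $p_0,\dots,p_N$ are monic polynomials read off from the braid word and $T$ is any sufficiently large integer. One curve serves for every braid, namely the polar curve $r=e^{-|\theta|}$, $|\theta|\le\pi$. Along it the powers $z^{T^k}$ pass, very nearly, from $0$ to $1$ one at a time, and then return in the opposite order. The proof amounts to this observation and a winding number. It needs no approximation theorem, no conformal mapping and no graph.

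The underlying picture, of small disks across the discriminant joined by thin strips which carry the conjugating braids, is Rudolph's. That widely separated terms act one at a time is an old principle, familiar from Hardy's oscillating series [3] and Viro's patchworking [8]. I have not met formula (1) elsewhere as a means of realizing braids.

In §2 we fix notation. In §3 we show that $K_\gamma$ is quasipositive. The plan there is the classical one, as in [5, Lemma 1], with the general position argument reduced to a single Jacobian. In §4 we prove the converse, and end with an example and some remarks.

## §2. BRAIDS AS LOOPS OF POLYNOMIALS

The theorem is trivial for $n=1$, so let $n\ge2$. Give the affine space of monic polynomials of degree $n$ in $w$ the Euclidean metric on coefficients, and let $X$ be the connected open set of those with distinct roots. Put $*=(w-1)\cdots(w-n)$.

We use the standard dictionary [1]. The braid group $B_n$ is $\pi_1(X,*)$. Isotopy classes of closed braids correspond to conjugacy classes in $B_n$, that is, to free homotopy classes of loops in $X$. The closed braid $K_\gamma$ corresponds to the loop $z\mapsto f(z,\cdot)$, $z\in\gamma$.

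For $1\le j<n$ put, as in [6],
$$P_j(u)=\Bigl(\bigl(w-j-\tfrac12\bigr)^2-\tfrac u4\Bigr)\prod_{\substack{1\le k\le n\\ k\ne j,\,j+1}}(w-k).$$
This depends affinely on $u$, lies in $X$ for $0<|u|<9$, and equals $*$ at $u=1$. The generator $\sigma_j$ is the class of the loop $P_j(u)$ as $u$ goes once counterclockwise round the unit circle.

We need two simple facts.

**(A)** *Let $C\subset X$ be compact, and let $\delta>0$ be its distance from the complement of $X$. A loop which is pointwise within less than $\delta$ of a loop in $C$ lies in $X$ and is freely homotopic to that loop in $X$.* The straight-line homotopy shows this.

Call a loop a *half-twist* if two roots turn counterclockwise through the angle $\pi$ about their midpoint, while the others stand still outside the closed disk so swept out.

**(B)** *Every half-twist is freely homotopic to $\sigma_1$.* Indeed, a path of similarities of the plane carries its disk and its two moving roots to those of $\sigma_1$. The remaining roots can then be moved to $3,\dots,n$ through the exterior of the disk, which is connected.

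## §3. FROM POLYNOMIALS TO QUASIPOSITIVE BRAIDS

Let $D$ be the compact region bounded by $\gamma$. In this section the coefficients $f_j$ need only be holomorphic near $D$, so algebraic functions whose poles lie outside $D$ are included. Subscripts $z,w$ denote partial derivatives.

The map $\Phi(z,w)=(f_w,\ f-wf_w)$ has Jacobian
$$\det\begin{pmatrix}f_{wz}&f_{ww}\\ f_z-wf_{wz}&-wf_{ww}\end{pmatrix}=-f_zf_{ww}.$$
By Sard's theorem [7], the critical values of a smooth map have measure zero, so $\Phi$ has a regular value $(a,b)$ as near $(0,0)$ as we please. Put $g=f-aw-b$. By (A), $f$ and $g$ give the same closed braid over $\gamma$ when $(a,b)$ is small. The equations $g=g_w=0$ say exactly that $\Phi=(a,b)$, and $g_zg_{ww}=f_zf_{ww}$. Hence
$$g_z\,g_{ww}\ne0\quad\text{wherever}\quad g=g_w=0.\tag{2}$$

**LEMMA 1.** *Over a sufficiently small counterclockwise circle about any point of $D$, the closed braid of $g$ is quasipositive.*

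*Proof.* Take the point to be $0$, and write the circle as $z=\tau^2$, where $\tau=\rho e^{i\theta}$ and $0\le\theta\le\pi$. A simple root $r$ of $g(0,\cdot)$ continues to a root $r+O(\rho^2)$ of $g(z,\cdot)$.

A multiple root $r$ is exactly double, by (2). The function $g(\tau^2,r+\tau v)/\tau^2$ is holomorphic in $(\tau,v)$, and at $\tau=0$ it equals
$$g_z(0,r)+\tfrac12g_{ww}(0,r)\,v^2.$$
By (2) this has two simple zeros $v=\pm c$, with $c\neq0$. So the implicit function theorem gives two roots $r\pm c\tau+O(\rho^2)$.

This accounts for all $n$ roots. The leading terms, $r$ and $r\pm c\tau$, are separated by at least a constant times $\rho$. For small $\rho$, therefore, sliding each root straight to the nearest leading term is a free homotopy in $X$. In the resulting loop the simple roots stand still, and the pairs $r\pm c\tau$ turn counterclockwise through $\pi$ in disjoint small disks. Making these turns one after another, we obtain a product of half-twists, which is quasipositive by (B). ∎

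The discriminant of $g(z,\cdot)$ is holomorphic near $D$ and has no zero on $\gamma$, so it has finitely many zeros in $D$. In $D$ minus these points, $\gamma$ is freely homotopic to a product of conjugates of small counterclockwise circles about them. Conjugates and products of quasipositive braids are quasipositive. So Lemma 1 shows that *every $K_\gamma$ is quasipositive*.

## §4. FROM QUASIPOSITIVE BRAIDS TO POLYNOMIALS

Put
$$s(t)=e^{-|t|+it}\quad(t\in\mathbb R),\qquad s(\pm\infty)=0.$$
This is a continuous loop on $[-\infty,\infty]$, with $|s|\le1$ and $s(0)=1$. It meets the ray $[\frac12,\infty)$ only at $t=0$, where it crosses upward. So *$s$ misses $\frac12$ and winds once counterclockwise about it.*

Let $\gamma_0$ be the counterclockwise simple closed curve $z=s(t)$, $-\pi\le t\le\pi$. This is the polar curve of §1. For every positive integer $M$ we have
$$z^M=s(Mt)\quad\text{along }\gamma_0.\tag{3}$$

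A *step* from a monic polynomial $p$ to another, $q$, consists of two paths from $p$ to $q$. Both are given by
$$p+s(t)\,(q-p),$$
with $t$ running from $-\infty$ to $0$ for the first and from $+\infty$ to $0$ for the second. A *chain* is a sequence $p_0,\dots,p_N$ in $X$ such that both paths of each step from $p_{k-1}$ to $p_k$ lie in $X$. Joining the first paths end to end gives a path $\lambda^-$ from $p_0$ to $p_N$. Joining the second paths gives another, $\lambda^+$.

**LEMMA 2.** *Given a chain, define $f$ by (1). For all large integers $T$, the loop $z\mapsto f(z,\cdot)$, $z\in\gamma_0$, lies in $X$ and is freely homotopic there to $\lambda^-(\lambda^+)^{-1}$.*

*Proof.* Let $\delta$ be as in (A) for the union of the images of $\lambda^-$ and $\lambda^+$. Choose $\varepsilon>0$ with $\varepsilon\sum|p_k-p_{k-1}|<\delta$.

For $R>2$ let $h:\mathbb R\to[-\infty,\infty]$ be continuous, odd and nondecreasing, equal to $0$ on $[0,1/R]$, to the identity on $[2/R,R/2]$, and to $\infty$ on $[R,\infty)$. Then $\tilde s=s\circ h$ traces the same loop as $s$, but rests at $1$ for $|t|\le1/R$ and at $0$ for $|t|\ge R$. Since $s$ is continuous at $0$ and $\pm\infty$, we can fix $R$ so large that $|s-\tilde s|<\varepsilon$ everywhere.

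Let $T>R^2$, and put
$$G(t)=p_0+\sum_{k=1}^N\tilde s(T^kt)\,(p_k-p_{k-1}),\qquad -\pi\le t\le\pi.$$
The coefficient $\tilde s(T^kt)$ moves only while $T^{-k}/R\le|t|\le T^{-k}R$. These ranges are disjoint and lie within $|t|<\pi$. So, as $t$ increases from $-\pi$ to $0$, the coefficients move from $0$ to $1$ one at a time, in the order $k=1,\dots,N$. As $t$ goes on to $\pi$, they return to $0$ in the opposite order. While the $k$th is moving, the sum telescopes to
$$G(t)=p_{k-1}+\tilde s(T^kt)\,(p_k-p_{k-1}).$$
Thus $G$ is a parametrization of $\lambda^-(\lambda^+)^{-1}$. By (1) and (3),
$$|f(s(t),\cdot)-G(t)|\le\varepsilon\sum|p_k-p_{k-1}|<\delta,$$
and (A) applies. ∎

A chain from $*$ to $*$ determines a *pair* $([\lambda^-],[\lambda^+])\in B_n\times B_n$. When chains are placed end to end, their pairs multiply.

**LEMMA 3.** *If $\beta$ is quasipositive, some chain from $*$ to $*$ has the pair $(\beta,1)$.*

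*Proof.* (i) *Any path in $X$ is homotopic, with ends fixed, to both $\lambda^-$ and $\lambda^+$ for some chain.* Cut the path, at points $p_0,\dots,p_N$, so finely that the $k$th piece lies in an open ball about $p_{k-1}$ contained in $X$. Since $|s|\le1$, both paths of the $k$th step lie in that ball, and the ball is convex. In particular, every pair $(\alpha,\alpha)$ occurs.

(ii) *The pair $(\sigma_j,1)$ occurs.* Take the single step from $*=P_j(1)$ to $P_j(-1)$. Its two paths are given by $P_j(1-2s(t))$. The loop $u=1-2s(t)$ is based at $1$, stays in $0<|u|\le3$, and winds once counterclockwise about $0$. So the step is a chain, and $\lambda^-(\lambda^+)^{-1}$ represents $\sigma_j$. Now return to $*$ by a chain which (i) provides for the path $(\lambda^+)^{-1}$.

It follows that
$$(\alpha,\alpha)\,(\sigma_j,1)\,(\alpha^{-1},\alpha^{-1})=(\alpha\sigma_j\alpha^{-1},1)$$
occurs, and so does any product of such pairs. The empty product comes from the chain with $N=0$. ∎

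Given a quasipositive $\beta$, apply Lemma 2 to the chain of Lemma 3. The polynomial (1) is monic of degree $n$ in $w$, because each $p_k-p_{k-1}$ has degree less than $n$. It has distinct roots over $\gamma_0$, and $K_{\gamma_0}$ is the closure of $\beta$. If a smooth curve is wanted, the two corners of $\gamma_0$ may be rounded slightly, by (A). Together with §3, this proves the theorem, in the following form.

**THEOREM.** *Every $K_\gamma$ is quasipositive, and every quasipositive closed braid is isotopic to $K_{\gamma_0}$ for a polynomial of the form (1).*

*Example 4.1.* The chain can be copied directly from a word $\prod\alpha_l\sigma_{j(l)}\alpha_l^{-1}$. Let $\omega=e^{\pi i/4}$. Since $|\omega-1|<1$, a step from $P_j(u)$ to $P_j(u\omega^{\pm1})$, with $|u|=1$, keeps the parameter in the open disk of radius $1$ about $u$. Both its paths are therefore homotopic to the short arc of the unit circle. Start at $*$ and proceed as follows.

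- For each letter $\sigma_j^{\pm1}$ of a conjugator or its inverse, append $P_j(\omega^{\pm1}),P_j(\omega^{\pm2}),\dots,P_j(\omega^{\pm8})$.
- For each central letter $\sigma_j$, append $P_j(-1),P_j(\omega^5),P_j(\omega^6),P_j(\omega^7),P_j(1)$.

The second block is the chain of (ii). Indeed, for $t\ge0$ the equation $\operatorname{Re}s(t)=\frac12$ forces $0<t\le\log2$, and so $\operatorname{Im}s(t)>0$. Thus the path $\lambda^+$ of the long step passes below $u=0$, and the four short steps undo it.

For instance, the braid $\sigma_1\cdot\sigma_2^3\sigma_1\sigma_2^{-3}$, which closes to the knot $8_{20}$ [5], takes $N=5+24+5+24=58$ steps. In general the number of powers of $z$ in (1) is linear in the length of the word, though the degree is enormous.

*Remarks.* (1) The construction in [5] takes place over the unit circle, and ours can be moved there. Replace $s(t)$ by $1/(1-it)$. This runs counterclockwise round the circle with diameter $[0,1]$, and has all the properties of $s$ used in Lemmas 2 and 3 except (3). Parametrize the unit circle by $z=(1+it)/(1-it)$, $-\infty\le t\le\infty$. In place of (3) we have
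$$s(Mt)=\frac{1+z}{1+z+M(1-z)}.$$
Use this function, with $M=T^k$, instead of $z^{T^k}$ in (1). The same proofs then give $\beta$ over the unit circle. The only pole of the function is $(M+1)/(M-1)$, outside the closed unit disk, so by (A) it may be replaced by a sufficiently long Taylor polynomial.

(2) Both parameters in §3 are needed. The curve $w(w-z)-aw=0$ has a node for every $a$, and $w^3-z-b$ has a triple root at $z=-b$ for every $b$. By (2) of §3, the curve $g=0$ is nonsingular. Applying that perturbation to the polynomial (1) therefore realizes each quasipositive closed braid on a nonsingular algebraic curve.

(3) The argument of §4 applies equally when $X$ is the complement of any algebraic hypersurface $V\subset\mathbb C^d$. In place of $P_j$, take a line $u\mapsto P(u)$ transverse to $V$ at a regular point $P(0)$, scaled so that $P(u)\in X$ for $0<|u|\le3$. Join $P(1)$ to the base point by (i). With Remark 1, this shows that every product of conjugates of positive meridians is freely homotopic to the boundary of a polynomial disk. That is the extension of [5, Lemma 2] to higher dimensions which Rudolph left open. For more general results of this kind see [2].
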